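\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{A short proof of complete integrability for one-dimensional textures in condensed matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
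We give a short proof of the theorems of Gay-Balmaz, Monastyrsky, and Ratiu on the complete integrability of one-dimensional textures in the A-phase of superfluid Helium and in three phases of neutron stars. One block triangular determinant settles all five systems, on all of their coadjoint orbits.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Ginzburg-Landau description of superfluid ${}^3$He and of neutron star cores, the order parameter is a complex $3\times3$ matrix and a phase is an orbit of a compact group. A texture that depends on a single space variable is a geodesic of the metric induced on this orbit by the gradient energy. For ${}^3$He, such textures were studied as integrable Hamiltonian systems by \cite{GMN}. Later, \cite{GMR} formulated the problem on the coadjoint orbits of a semidirect product and proved complete integrability in five cases: the two regimes of the A-phase, and the neutron star phases $\Omega_1$, $\Omega_6$, $\Omega_8$. The principal case, the first regime of the A-phase, has five degrees of freedom. The others have three.

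Their argument goes phase by phase. It determines the isotropy groups, relates the coadjoint orbits to cotangent bundles by means of a connection, and moves the integrals between the Lagrangian and Hamiltonian pictures to see that they commute. Independence is then checked by computing functional derivatives and eliminating the coefficients of a linear relation one at a time.

Our aim is to show that these steps can be omitted. In each of the five phases, multiplication of the order parameter by $e^{\ii\theta}$ is realized by a one-parameter subgroup that depends equivariantly on the point. This gives the commutation relations directly on the coadjoint orbit. For independence we differentiate only in the momenta. The resulting Jacobian is a product of at most two triple products, and positivity of the energy shows that it is generically nonzero. We never compute the metric on the orbit, the symplectic form, or the equations of motion.

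The systems and their integrals are those of \cite{GMR}, and the tools are classical. Completing a family of Noether integrals by the energy is the mechanism of Clairaut's theorem and of the Lagrange top. It was developed for geodesic flows by \citet[\S2]{PS}, as a variation of the method of \cite{Th}; see \cite{BJ} for magnetic flows. The frame used below to write the order parameter, and the equivalence of a change of phase with a rotation of this frame, are standard for ${}^3$He (see \cite{VW}). What we add is the reduction of all five theorems to the same determinant. Apart from elementary facts, we quote only the standard description of the symplectic leaves of a semidirect product.

Section \ref{sec:EP} proves directly the equivalence of the Euler-Lagrange and Euler-Poincar\'e equations, which is the general theorem of \cite{GMR}. It serves here only to identify the Hamiltonian flow with the texture equations. Section \ref{sec:LP} collects three properties of the Lie-Poisson bracket, and Section \ref{sec:app} contains the integrability theorem. Statement numbers from \cite{GMR} refer to the arXiv version.

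\section{Euler-Poincar\'e reduction on homogeneous spaces}\label{sec:EP}

\paragraph{Geometric setup.} Let a Lie group $G$ act transitively on the left on a manifold $M$, with infinitesimal generators $\xi_M$, $\xi\in\g$. Given $\mathfrak L:TM\to\mathbb R$, put $l(\xi,q):=\mathfrak L(q,\xi_M(q))$. Define $\mathbf J:T^*M\to\g^*$ by $\langle\mathbf J(\alpha_q),\eta\rangle=\langle\alpha_q,\eta_M(q)\rangle$. By transitivity, every curve $q(t)$ satisfies $\dot q=\xi_M(q)$ for some curve $\xi(t)$ in $\g$.

The following statement is Theorem 4.1 of \cite{GMR}, where it is obtained from two reductions of a Lagrangian on $TG$. The direct approach goes back to \cite{Po}; see \cite{Ma}.

\begin{theorem}\label{thm:EP}
Suppose that $\dot q=\xi_M(q)$. Then $q(t)$ solves the Euler-Lagrange equations of $\mathfrak L$ if and only if
\begin{equation}\label{EP}
\frac{d}{dt}\frac{\delta l}{\delta\xi}+\operatorname{ad}^*_\xi\frac{\delta l}{\delta\xi}=\mathbf J\left(\frac{\delta l}{\delta q}\right).
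\end{equation}
\end{theorem}
\textbf{Proof.} Fix $\eta\in\g$. In a chart, write $X=\xi_M$, $Y=\eta_M$, and $P=\partial\mathfrak L/\partial\dot q$, so that $\langle\delta l/\delta\xi,\eta\rangle=P\cdot Y$ and $[\xi,\eta]_M=DX\,Y-DY\,X$. Paired with $\eta$, the three terms of \eqref{EP} are
\[
\dot P\cdot Y+P\cdot DY\,X,\qquad P\cdot(DX\,Y-DY\,X),\qquad \frac{\partial\mathfrak L}{\partial q}\cdot Y+P\cdot DX\,Y .
\]
Thus \eqref{EP} says that $(\dot P-\partial\mathfrak L/\partial q)\cdot\eta_M(q)=0$ for all $\eta$. The vectors $\eta_M(q)$ fill $T_qM$. $\quad\blacksquare$

\section{Lie-Poisson reduction and coadjoint orbits}\label{sec:LP}

\paragraph{The phase space.} Now let $G$ be compact and connected, and let $M$ be an orbit in a finite dimensional representation $V$. We write $\xi A$ for $\xi_M(A)$ and put $\g_A:=\{\xi\in\g\mid\xi A=0\}$. We identify $\g^*$ with $\g$ by an $\Ad$-invariant inner product, denoted by a dot. For a function $f(\mu,A)$ on $\g\times M$, let $\nabla f\in\g$ be its gradient in $\mu$ and $d_Af$ its differential in $A$. The Lie-Poisson bracket of the semidirect product $G\ltimes V^*$ restricts to $\g\times M$ as
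\begin{equation}\label{bracket}
\{f,k\}=\mu\cdot[\nabla f,\nabla k]+d_Af\big((\nabla k)A\big)-d_Ak\big((\nabla f)A\big).
\end{equation}
Its symplectic leaves are the orbits of the coadjoint action
\[
(g,v):(\mu,A)\longmapsto(\Ad_g\mu+v\diamond gA,\;gA),\qquad (v\diamond A)\cdot\xi=-\langle v,\xi A\rangle ;
\]
see \cite{MRW}. The map $v\mapsto v\diamond A$ is minus the transpose of $\xi\mapsto\xi A$, so its range is $\g_A^\perp$. Hence the orbit through $(\mu_0,A_0)$ is
\begin{equation}\label{orbit}
\Orb=\big\{(\Ad_g\mu_0+\nu,\;gA_0)\mid g\in G,\ \nu\in\g_{gA_0}^\perp\big\}.
\end{equation}
If $\dim\g_A\le1$, the isotropy group of $A$ acts on $\g_A$ by $\pm1$. The fiber of $\Orb$ over $A$ then consists of one or two translates of $\g_A^\perp$, so $\dim\Orb=2\dim M$.

\paragraph{Brackets and independence.} Invariance of a function on $\g\times M$ under a subgroup of $G$ refers to the action $g\cdot(\mu,A)=(\Ad_g\mu,gA)$.

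\begin{lemma}\label{lem}
{\rm (i)} If $f$ is invariant under $\exp(\mathbb R\xi)$, then $\{f,\mu\cdot\xi\}=0$.\\
{\rm (ii)} If $k$ is $G$-invariant, then $\{f,k\}=d_Af\big((\nabla k)A\big)$ for all $f$.\\
{\rm (iii)} If $\nabla f_1,\dots,\nabla f_r$ are linearly independent modulo $\g_A$ at $(\mu,A)\in\Orb$, then the differentials of the restrictions $f_i|_\Orb$ are linearly independent there.
\end{lemma}
\textbf{Proof.} The derivative of $f$ along the action of $\xi$ is $\mu\cdot[\nabla f,\xi]+d_Af(\xi A)$, which equals $\{f,\mu\cdot\xi\}$. This gives (i). The same formula, applied to $k$ with $\xi=\nabla f$, shows that the first and third terms of \eqref{bracket} cancel when $k$ is invariant. This gives (ii). By \eqref{orbit}, all vectors $(\nu,0)$ with $\nu\in\g_A^\perp$ are tangent to $\Orb$. So if $\sum a_i\,df_i$ vanishes on $T_{(\mu,A)}\Orb$, then $\sum a_i\nabla f_i\in\g_A$, which gives (iii). $\quad\blacksquare$

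\section{Applications to condensed matter}\label{sec:app}

\subsection{Setup of the problem}

\paragraph{Lagrangian description.} The order parameter $A\in\mathfrak{gl}(3,\mathbb C)$ depends on one variable $z$ and is confined to an orbit $M$. The Lagrangian is the gradient energy
\[
\mathfrak L=\|\partial_zA\|_\Gamma^2,\qquad \|B\|_\Gamma^2:=\operatorname{Tr}(B\Gamma B^*),\qquad \Gamma=\operatorname{diag}(\gamma_1,\gamma_1,\gamma_1+\gamma_2+\gamma_3),
\]
where $\gamma_1,\gamma_2,\gamma_3>0$.

\paragraph{Orbits and phases.} The groups $SO(3)\times SO(3)$, $SO(3)$, and $U(1)\times SO(3)$ act by $R_1AR_2^{-1}$, $RAR^{-1}$, and $e^{\ii\theta}RAR^{-1}$, respectively. We identify $\mathfrak{so}(3)$ with $(\mathbb R^3,\times)$ by $\widehat{\mathbf a}\mathbf b=\mathbf a\times\mathbf b$ and use the Euclidean inner product on $\g$.

Let $(\mathbf u,\mathbf v,\bl)$ range over the positively oriented orthonormal frames of $\mathbb R^3$, let $\bx\in S^2$ and $\varphi\in\mathbb R$, and put $\bpsi:=\mathbf u+\ii\mathbf v$. The five orbits consist of the matrices $A$ in the following table. In each row the last factor of $G$ acts by rotating the frame.
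\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\text{phase}&G&A&\g_A&\zeta(A)\\ \hline
\text{A, first regime}&SO(3)\times SO(3)&\bx\bpsi^\T&\mathbb R(\bx,0)&(0,-\bl)\\
\text{A, second regime}&SO(3)&\bl\bpsi^\T&0&-\bl\\
\Omega_6&SO(3)&\bpsi\bpsi^\T&0&-\bl/2\\
\Omega_8&SO(3)&\bl\bpsi^\T+\bpsi\bl^\T&0&-\bl\\
\Omega_1&U(1)\times SO(3)&e^{\ii\varphi}(I_3-3\bl\bl^\T)&\mathbb R(0,\bl)&(1,0)
\end{array}
\]
The base points $A_0$ of \cite{GMR} correspond to the standard frame, $\bx=\be_3$, and $\varphi=0$, except that the two base points of $\Omega_8$ correspond to the frames $(\pm\be_2,\be_3,\pm\be_1)$. The vector $\bx$ in the first row and the vector $\bl$ in the last are determined by $A$ only up to sign. We choose these signs locally.

\begin{proposition}\label{prop}
In each row, $\g_A$ is as listed, and $\zeta:M\to\g$ is a smooth equivariant map satisfying $\zeta(A)A=\ii A$.
\end{proposition}
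\textbf{Proof.} For $\Omega_1$ the claims about $\zeta$ are clear. In the other rows, $\operatorname{Im}(A^*A)$ is a fixed positive multiple of $\operatorname{Im}(\overline{\bpsi}\bpsi^\T)=-\widehat{\bl}$. So $\bl$ is a smooth equivariant function of $A$, and $\zeta(A)A=\ii A$ follows from $\bl\times\bpsi=-\ii\bpsi$.

If $G=SO(3)$, an element of $\g_A$ annihilates $\bl$, so it is a multiple of $\zeta(A)$, hence zero. In the first and last rows, the listed elements annihilate $A$. There are no others because, respectively,
\[
(\mathbf a,\mathbf b)A=(\mathbf a\times\bx)\bpsi^\T+\bx(\mathbf b\times\bpsi)^\T,\qquad
\big((s,\mathbf b)A\big)\bl=-e^{\ii\varphi}(2\ii s\,\bl+3\,\mathbf b\times\bl),
\]
and in each sum the two terms are orthogonal. $\quad\blacksquare$

\paragraph{Hamiltonian formulation.} According to the group, we write $\mu=(\bm,\bn)$, $\mu=\bn$, or $\mu=(p,\bn)$. A point $(\mu,A)$ determines the covector $\xi A\mapsto\mu\cdot\xi$, $\xi\in\g_A^\perp$, on $M$. The Legendre transform of $\mathfrak L$, evaluated on this covector, is
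\begin{equation}\label{h1}
h(\mu,A)=\max_{\xi\in\g_A^\perp}\big(\mu\cdot\xi-\|\xi A\|_\Gamma^2\big).
\end{equation}
On the orbit through $(0,A_0)$, where $\mu\in\g_A^\perp$, the maximizer $\xi=\nabla h$ satisfies $\mu=\delta l/\delta\xi$ and $d_Ah=-d_Al$. So Hamilton's equations on this orbit are \eqref{EP} together with $\partial_zA=\xi A$. By Theorem \ref{thm:EP}, they are the texture equations.

For the first regime, \cite{GMR} work with the explicit formula
\begin{equation}\label{h2}
h(\mu,A)=\tfrac14\|\mu A\|_{\Gamma^{-1}}^2,\qquad \mu A=\widehat\bm A-A\widehat\bn
\end{equation}
(their $\bn$ is our $-\bn$). This function differs from \eqref{h1}: at $((\be_1,0),A_0)$ its value is $1/(2\gamma_1)$ rather than $1/(8\gamma_1)$. We treat both by using only the following two properties of a smooth function $h$ on $\g\times M$. Let $K\subset G$ be the subgroup of elements whose last component fixes $\be_3$.
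\begin{itemize}
\item[\textbf{(H1)}] For each $A$, $h$ is a polynomial of degree two in $\mu$ whose quadratic part is positive definite on $\g_A^\perp$.
\item[\textbf{(H2)}] $h$ is invariant under $K$ and under the maps $(\mu,A)\mapsto(\mu,e^{\ii\theta}A)$.
\end{itemize}
Both \eqref{h1} and \eqref{h2} satisfy (H1), because $\xi\mapsto\xi A$ is injective on $\g_A^\perp$. They satisfy (H2), because $K$ and multiplication by $e^{\ii\theta}$ preserve the norms $\|\cdot\|_{\Gamma^{\pm1}}$, while $\g_{gA}=\Ad_g\g_A$ and $\g_{e^{\ii\theta}A}=\g_A$.

Finally, since $\zeta(A)\in\g_A^\perp$, the covector determined by $(\mu,A)$ takes on $\ii A$ the value
\[
j_m(\mu,A):=\mu\cdot\zeta(A).
\]
This is the Noether integral of the phase symmetry. It is the function $j_m$ of \cite{GMR}, up to a nonzero constant factor. Their other integrals are $\mathbf J^{\rm spin}=\bm$ and $\mathbf J_3^{\rm orb}=n_3$ in the first regime, and $\mathbf J_3=n_3$ in the remaining phases.

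\subsection{One-dimensional textures in liquid Helium ${}^3$He and neutron stars}

We say that $d$ functions on a symplectic manifold of dimension $2d$ form a completely integrable system if they Poisson commute and their differentials are independent on an open dense set of full measure. Applied to \eqref{h1} and \eqref{h2}, the next result gives Theorems 4.5, 4.7, 4.10, 4.11, and 4.12 of \cite{GMR}.

\begin{theorem}\label{thm:main}
Let $h$ satisfy {\rm (H1)} and {\rm (H2)}, and let $\Orb\subset\g\times M$ be any coadjoint orbit.
\begin{itemize}
\item[{\rm (i)}] In the first regime of the A-phase, $\Orb$ has dimension ten, and the functions $h$, $j_m$, $n_3$, $m_3$, $\|\bm\|^2$ form a completely integrable system on it.
\item[{\rm (ii)}] In the second regime of the A-phase and in the phases $\Omega_1$, $\Omega_6$, $\Omega_8$, the orbit $\Orb$ has dimension six, and the functions $h$, $j_m$, $n_3$ form a completely integrable system on it.
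\end{itemize}
\end{theorem}
\textbf{Proof.} The dimensions follow from $\dim\Orb=2(\dim\g-\dim\g_A)$. Below, statements about $\bm$ and $\bx$ concern case (i) only.

\medskip\noindent
\textit{Involution.} The function $j_m$ is $G$-invariant and $\nabla j_m=\zeta$, so $\{f,j_m\}=d_Af(\ii A)$ by Lemma \ref{lem}(ii). This vanishes for $f=h$, by (H2), and for every function of $\mu$ alone. By (H2) and Lemma \ref{lem}(i), $h$ commutes with $n_3$ and with all components of $\bm$, hence with $\|\bm\|^2$. The functions $n_3$, $m_3$, $\|\bm\|^2$ are invariant under rotations about $\be_3$ in either factor, so they commute with each other, again by Lemma \ref{lem}(i).

\medskip\noindent
\textit{Independence.} List the $\mu$-gradients of the integrals, together with the generator of $\g_A$ when there is one. Up to nonzero constant factors, these vectors are
\[
\begin{array}{ll}
(\bx,0),\ (\be_3,0),\ (\bm,0),\ (0,\bl),\ (0,\be_3),\ \nabla h\qquad&\text{in the first regime},\\[2pt]
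\bl,\ \be_3,\ \nabla h&\text{in the second regime, $\Omega_6$, and $\Omega_8$},\\[2pt]
(1,0),\ (0,\bl),\ (0,\be_3),\ \nabla h&\text{in $\Omega_1$}.
\end{array}
\]
Each list is a square block triangular matrix. Its determinant is $ED$ in the first case and $D$ in the other two, where
\[
D=(\bl\times\be_3)\cdot\frac{\partial h}{\partial\bn},\qquad E=(\bx\times\be_3)\cdot\bm .
\]
By Lemma \ref{lem}(iii), it suffices to show that the zero sets of $D$ and $E$ in $\Orb$ have measure zero. Their complement, being open, is then also dense.

The maps $\Orb\to\mathbb{RP}^2$ given by $\pm\bl$ and $\pm\bx$ are equivariant, hence submersions. So we may discard the points where $\bl$ or $\bx$ is parallel to $\be_3$. At any other point, let $\nu\in\g$ have last component $\bl\times\be_3$ and all other components zero, and let $\nu'=(\bx\times\be_3,0)$. By the table, these are nonzero vectors in $\g_A^\perp$, so they are tangent to $\Orb$. Since $D=\partial_\nu h$, (H1) gives
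\[
\partial_\nu D=\partial_\nu^2h>0,\qquad\text{while}\qquad \partial_{\nu'}E=\|\bx\times\be_3\|^2>0 .
\]
Thus $D$ and $E$ vanish there only on smooth hypersurfaces of $\Orb$. $\quad\blacksquare$

\begin{remark}{\rm
Along the flow of $h$ we have $\partial_z\bl=(\partial h/\partial\bn)\times\bl$, so $D=\partial_z\ell_3$. The proof therefore expresses a simple fact: the flows of all the other integrals preserve the inclination of $\bl$ to the $z$-axis, whereas the flow of the energy generically changes it. By (H1) and \eqref{orbit}, $h$ is also proper on $\Orb$, so the connected regular level sets of the integrals are Liouville tori. \quad$\blacklozenge$}
\end{remark}

\begin{remark}{\rm
\cite{GMR} also discuss two four-dimensional orbits, for which they state no integrability theorem. They reduce the B-phase to a free symmetric rigid body and leave the phase $\Omega_4$ open. We make no claim about these two phases. \quad$\blacklozenge$}
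\end{remark}

\end{document}
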